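\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Conditions}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Completeness of the Off-shell Bethe Ansatz\\ for $O(N)$ and Yangian Matrix Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rational qKZ difference equations are solved by an off-shell Bethe ansatz for every semisimple Lie algebra and arbitrary finite-dimensional irreducible Yangian modules. For dominant weights and steps with positive real part, the Jackson-type sums are shown to converge absolutely. Outside an explicit discrete set of steps they give all highest weight solutions. For the $O(N)$ form factor equations the sums are complete if and only if $N\ge4$. Contour integrals, whose determinant is computed, lead to a complete system for every nonzero step and every diagonal twist.
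\end{abstract}

\section{Introduction}

The form factors of an integrable quantum field theory, such as the $O(N)$ $\sigma$-model or the Gross--Neveu model, satisfy matrix difference equations \cite{Sm}
\[
K(u_1,\dots,u_k+\kappa,\dots,u_n)=Q_k(u)\,K(u_1,\dots,u_n),\qquad k=1,\dots,n,
\]
where $Q_k$ is a product of R-matrices. These are the quantum Knizhnik--Zamolodchikov (qKZ) equations \cite{FR}. In the form factor problem there is no twist and the step $\kappa$ is the dual Coxeter number, which is $N-2$ for $O(N)$. This case is called level zero. The off-shell Bethe ansatz \cite{B,Re} produces solutions by summing Bethe states over a lattice. It was carried out for $\mathfrak{gl}_N$ in \cite{TV1,BKZ}. Babujian, Foerster and Karowski \cite{BFK} treated the vector representation of $O(N)$ and showed that their sums solve the equations and have highest weight. Their theorem is an identity between formal sums. It leaves open whether the sums converge, whether they are nonzero, and whether they give all solutions.

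Completeness of hypergeometric solutions was proved for $\mathfrak{sl}_2$ by Tarasov and Varchenko \cite{TV2}, and at level zero by Tarasov \cite{T}. For vector representations in type $A$ see \cite{MTT,TV3}. Aganagic and Okounkov \cite{AO} found complete integral solutions of the twisted trigonometric equations for fundamental modules of quantum loop algebras of quivers, which include the types $ADE$. A geometric solution operator for critical loci is given in \cite{COZZ}. Off-shell Bethe states outside type $A$ are constructed from Drinfeld currents in \cite{EKP,LPR}.

In this article we prove convergence and completeness for every semisimple Lie algebra and all finite-dimensional irreducible modules of its Yangian. The main result is Theorem \ref{main}. It excludes a discrete set of resonant steps, but for fundamental modules of any type level zero is not resonant. In particular it gives all solutions of the equations of \cite{BFK} for $N\geq4$. Some restriction on the step is necessary, since for $O(3)$ at level zero all the sums of weight zero vanish. Theorem \ref{all} removes the restriction by passing to Laurent coefficients of contour integrals. We know of no earlier completeness theorem for these sums for $O(N)$, $N\ge5$, at level zero, or for integral solutions with arbitrary irreducible modules in arbitrary type.

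Several ideas come from earlier work. We define the Bethe state by a recursion, in place of the nesting of \cite{BFK}. This recursion is a matrix element of the equation of Gautam, Toledano Laredo and Wendlandt \cite{GTW} for the triangular part of the universal R-matrix, and the choice of matrix element follows \cite{AO}. The passage from a coproduct formula to the qKZ equations is that of \cite{TV1,TV2}. Shuffle products and their pairing by nested contours are familiar from \cite{E}. Our differential equation in the twist is a form of the trigonometric Casimir equation \cite{TL}, whose $\mathfrak{gl}_N$ version is solved by integrals in \cite{TV3}. The leading terms of our integrals resemble the loop algebra generators of \cite{GT1}. The convergence proof is a power counting argument in the manner of \cite{W}.

Section \ref{s2} collects the facts we quote, proves an estimate and defines the Bethe state. Section \ref{s3} contains the main theorem, the determinant formula and the case of $O(N)$. Section \ref{s4} treats arbitrary steps and twists. The longer proofs are in the appendices.

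\section{General setting and notion of the Bethe state}\label{s2}

\subsection{The Yangian and the R-matrix}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$, and an invariant form that is positive definite on the real span of the roots. Put $\eta_{ij}=(\alpha_i,\alpha_j)/2$. For positive roots $\beta$ choose root vectors with $(x^+_\beta,x^-_\beta)=1$. Define $\rho^\vee\in\mathfrak h$ by $\alpha_i(\rho^\vee)=1$ and put $\hgt\beta=\beta(\rho^\vee)$. Every contour integral includes a factor $1/2\pi\mathrm i$ for each variable.

We use the Yangian $Y\supset U(\g)$ in the conventions of \cite{GTW}, with $\hbar=1$. (Rescaling the form amounts to rescaling $\hbar$.) Its currents are
\[
\xi_i(z)=1+\sum_{r\ge0}\xi_{i,r}z^{-r-1},\qquad x_i^\pm(z)=\sum_{r\geq0}x^\pm_{i,r}z^{-r-1},\qquad x^\pm_{i,0}=x^\pm_{\alpha_i}.
\]
Among their relations are
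\begin{gather}
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\xi_{i,r+s},\label{Y1}\\
(z-v+\eta_{ij})\,\xi_i(z)x_j^-(v)=(z-v-\eta_{ij})\,x^-_j(v)\xi_i(z)+2\eta_{ij}\,x_j^-(z+\eta_{ij})\xi_i(z).\label{Y2}
\end{gather}
Write $\rho^\vee=\sum c_i\xi_{i,0}$ and set $T=\sum c_i(\xi_{i,1}-\frac12\xi_{i,0}^2)$. The elements of $\g$ are primitive, and
\begin{equation}\label{T}
[T,x^\pm_{i,r}]=\pm x^\pm_{i,r+1},\qquad
\Delta T=T\otimes1+1\otimes T-\sum_{\beta>0}(\hgt\beta)\,x^-_\beta\otimes x^+_\beta .
\end{equation}
All modules are finite-dimensional. On a module $V$ the currents are rational functions, and $\sigma(V)$ denotes their set of poles. The shifted module $V(u)$ is obtained by $z\mapsto z-u$, which replaces $T$ by $T+u\rho^\vee$. We quote four results.

\begin{itemize}
\item[(F1)] \cite{D2} If $V$ is irreducible, the vectors killed by all $x^+_{i,r}$ form a line $\C\Omega$. The vectors $x^-_{i_m,r_m}\cdots x^-_{i_1,r_1}\Omega$ span $V$, and
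\begin{equation}\label{chi}
\xi_i(z)\Omega=\chi_i(z)\Omega,\qquad \chi_i(z)=P_i(z+\eta_{ii})/P_i(z)
\end{equation}
with monic polynomials $P_i$. The fundamental module $L_j$ has $P_i=z^{\delta_{ij}}$.

\item[(F2)] \cite{D1,GTW} For irreducible $V_1,V_2$ there is a rational, generically invertible matrix $R_{12}(u)$ fixing $\Omega_1\otimes\Omega_2$ such that $\mathbf P R_{12}(u_1-u_2)$ intertwines $V_1(u_1)\otimes V_2(u_2)$ with $V_2(u_2)\otimes V_1(u_1)$. Here $\mathbf P$ is the flip.

\item[(F3)] \cite[\S\S1.2, 1.4]{GW} For irreducible $V,U$ the module $V\otimes U(s)$ is irreducible for all but finitely many $s$, and $\sigma(V)$ contains the roots of the $P_i$. If $\g$ is simple and long roots have square $2$, then $\sigma(L_j)$ lies in a real interval of length less than $h^\vee/2$, where $h^\vee$ is the dual Coxeter number.

\item[(F4)] \cite[\S4]{GT2}, \cite[Thm.~4.1]{GTW} If $\sigma(V)\cap\sigma(U)=\emptyset$, the formulas $\xi_i(z)\mapsto\xi_i(z)\otimes\xi_i(z)$ and
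\begin{align*}
x_i^+(z)&\mapsto x_i^+(z)\otimes1+\oint_{\sigma(U)}\frac{\xi_i(w)\otimes x_i^+(w)}{z-w}\,dw,\\
x_i^-(z)&\mapsto 1\otimes x_i^-(z)+\oint_{\sigma(V)}\frac{x_i^-(w)\otimes\xi_i(w)}{z-w}\,dw
\end{align*}
define a module $V\otimes_DU$. For all but finitely many $s$ there is an isomorphism $\mathcal J:V\otimes_DU(s)\to V\otimes U(s)$ such that $\mathcal J-1$ strictly lowers the weight in $V$ and strictly raises it in $U$.
\end{itemize}

From now on $V_1,\dots,V_n$ are irreducible with highest weights $\Lambda_k$, and
\[
V=V_1(u_1)\otimes\dots\otimes V_n(u_n),\qquad \Omega=\Omega_1\otimes\dots\otimes\Omega_n,\qquad\Lambda=\Lambda_1+\dots+\Lambda_n .
\]
The vector $\Omega$ is killed by the $x^+_{i,r}$ and satisfies (\ref{chi}) with $P_i(z)=\prod_kP_i^{(k)}(z-u_k)$. We write $\bar T$ for $T$ minus its eigenvalue on $\Omega$. By (F3) and (F4), for generic $u$ the module $V$ is irreducible and
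\begin{equation}\label{sig}
\sigma(V)\subset\textstyle\bigcup_k\bigl(\sigma(V_k)+u_k\bigr).
\end{equation}
The weight spaces are denoted by $V_\lambda$, and $V_\lambda^0\subset V_\lambda$ is the subspace of $\g$-highest weight vectors.

\subsection{A lemma}

Consider variables $v_a$, $a\in S$. A \emph{cluster decomposition} $\pi$ is a partition $S=B_0\sqcup B_1\sqcup\dots\sqcup B_k$ in which only $B_0$ may be empty. We put $|\pi|=k$. Given a rational function $F$, substitute $v_a\mapsto v_a+s_j$ for $a\in B_j$, $j\ge1$. Let $\deg_\pi F$ be the total degree in $s_1,\dots,s_k$ of the numerator minus that of the denominator. We call $F$ \emph{logarithmic} if its denominator is a product of factors $v_a-c$ and $v_a-v_b$, and $\deg_\pi F\le-|\pi|$ for all $\pi$.

\begin{lemma}\label{count}
Let $\lambda=\Lambda-\alpha_{i_1}-\dots-\alpha_{i_m}$ be dominant and $\varepsilon=\Re(1/\kappa)>0$. Put $x_a=\Re(v_a/\kappa)$, $\langle x\rangle=1+|x|$ and
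\[
\omega(x)=\prod_a\langle x_a\rangle^{-\varepsilon(\Lambda,\alpha_{i_a})}\prod_{a<b}\langle x_a-x_b\rangle^{\varepsilon(\alpha_{i_a},\alpha_{i_b})}.
\]
Let $F(v_1,\dots,v_m)$ be logarithmic. Consider a set on which the $\Im(v_a/\kappa)$ are bounded and the factors of the denominator of $F$ are bounded away from zero. On this set
\[
\omega(x)\,\|F(v)\|\le \mathrm{const}\cdot M(x),\qquad M(x)=\prod_{j=1}^m(1+y_j)^{-1-\delta},
\]
where $\delta>0$ and $y_1,\dots,y_m$ are the gaps between consecutive points among $0,x_1,\dots,x_m$.
\end{lemma}

The function $M$ is integrable on $\mathbb R^m$ and changes by a bounded factor under bounded displacements. Hence it is also summable over every translate of $\Z^m$.

\begin{proof}
Put $v_0=x_0=0$. It suffices to treat one of the finitely many regions in which the order of the points and the order $y_1\ge\dots\ge y_m$ of the gaps are fixed. Cutting at the $k$ largest gaps gives a decomposition $\pi_k$ with $|\pi_k|=k$, where $B_0$ is the block lying with $x_0$. Put $y_{m+1}=0$ and $r_k=(1+y_k)/(1+y_{k+1})\ge1$.

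A difference $|x_a-x_b|$ is comparable to the largest gap between the two points. So $\langle x_a-x_b\rangle$ is comparable to $\prod_kr_k^{\deg_{\pi_k}(v_a-v_b)}$, and the corresponding statement holds for each factor of the denominator of $F$. Expand the numerator in the differences of the $v$'s across the $m$ gaps. A monomial with exponents $\mu_1,\dots,\mu_m$ is $O(\prod_k r_k^{\mu_1+\dots+\mu_k})$, and $\mu_1+\dots+\mu_k$ is at most the $\pi_k$-degree of the numerator. Therefore
\[
\|F\|\le\mathrm{const}\prod_kr_k^{-k}=\mathrm{const}\prod_j(1+y_j)^{-1}.
\]
In the same way $\omega$ is comparable to $\prod_kr_k^{-\varepsilon e(\pi_k)}$. Here, with $\beta_j=\sum_{a\in B_j}\alpha_{i_a}$ and $\beta=\beta_1+\dots+\beta_k$,
\[
e(\pi)=(\Lambda-\beta_0,\beta)-\sum_{1\le j<j'}(\beta_j,\beta_{j'})
=(\lambda,\beta)+\tfrac12(\beta,\beta)+\tfrac12\sum_{j\ge1}(\beta_j,\beta_j)>0 .
\]
Choose $\delta>0$ with $m\delta\le\varepsilon e(\pi)$ whenever $|\pi|\ge1$. Then $\omega$ is at most a constant times $(1+y_1)^{-m\delta}\le\prod_j(1+y_j)^{-\delta}$.
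\end{proof}

\subsection{The Bethe state $\Psi$}

Let $S$ be a finite set whose elements $a$ carry a colour $i_a$ and a variable $v_a$. Put
\[
\zeta_{ab}=1-\frac{\eta_{i_ai_b}}{v_a-v_b},\quad
\zeta(S_1,S_2)=\prod_{a\in S_1,\,b\in S_2}\zeta_{ab},\quad
\chi(S)=\prod_{a\in S}\chi_{i_a}(v_a),\quad \mathsf v(S)=\sum_{a\in S}v_a .
\]
We consider families $F$ of rational functions $F(S)$, compatible with colour preserving relabellings. Their associative shuffle product is
\[
(F*F')(S)=\sum_{S=S_1\sqcup S_2}\zeta(S_1,S_2)\,F(S_1)\otimes F'(S_2).
\]
Multiplication by $\chi$ is an automorphism of this product, and multiplication by $\mathsf v$ is a derivation.

Let $\theta_i(S)=1$ if $S$ is a single element of colour $i$, and $\theta_i(S)=0$ otherwise. To define $\theta_\beta$, write $x^+_\beta$ as a multiple of a nested commutator of the $x^+_{i,0}$ and replace each monomial $x^+_{j_1,0}\cdots x^+_{j_s,0}$ by $\theta_{j_s}*\dots*\theta_{j_1}$. The function $\theta_\beta(S)$ is translation invariant and vanishes unless $\sum_{a\in S}\alpha_{i_a}=\beta$.

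\begin{definition}
The Bethe state $\Psi=\Psi_V$ is the $V$-valued family determined recursively by $\Psi(\emptyset)=\Omega$ and
\begin{equation}\label{rec}
(\bar T+\mathsf v)\,\Psi=\sum_{\beta>0}(\hgt\beta)\;x^-_\beta\,\Psi*\theta_\beta .
\end{equation}
\end{definition}

The vector $\Psi(S)$ has weight $\Lambda-\sum_{a\in S}\alpha_{i_a}$ and is symmetric in variables of equal colour. For one variable it equals $x_i^-(v)\Omega$. It follows at once from (\ref{rec}) that $\Psi_{V(s)}(v)=\Psi_V(v-s)$, and that intertwiners preserving $\Omega$ preserve $\Psi$.

\begin{lemma}\label{LP}
The Bethe state has the following properties.
\begin{itemize}
\item[(a)] $x^+_\beta\Psi=(\chi\theta_\beta)*\Psi-\Psi*\theta_\beta$ for all $\beta>0$.
\item[(b)] $\Psi_{V'\otimes V''}=(\chi''\Psi_{V'})*\Psi_{V''}$, where $\chi''$ belongs to $V''$.
\item[(c)] Suppose $V$ is irreducible and $p_i$, $p_i\chi_i$ are polynomials. Then
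\[
\Psi(S)\prod_ap_{i_a}(v_a)\prod_{a<b}(v_a-v_b)
\]
is a polynomial. With $p_i=P_i$ it is a polynomial in $u$ and $v$ jointly.
\item[(d)] $\Psi(S)$ is logarithmic.
\item[(e)] Let $V$ be irreducible, $S=\{1,\dots,m\}$ and $f$ a polynomial. Integrating over the circles $|v_a|=aL$ with $L$ large,
\begin{equation}\label{res}
\oint f(v)\,\Psi(S)\prod_{a<b}\zeta_{ab}^{-1}\,dv=\oint f(v)\,x^-_{i_m}(v_m)\cdots x^-_{i_1}(v_1)\,\Omega\,dv .
\end{equation}
\end{itemize}
\end{lemma}

\noindent We prove this in Appendix \ref{aA}.

\section{The difference equation}\label{s3}

Fix a step $\kappa\ne0$ and $H\in\mathfrak h$. The twist $Z_k$ acts in the $k$-th factor and multiplies vectors of weight $\Lambda_k-\beta$ by $e^{\beta(H)}$. A \emph{solution} is a meromorphic function $K:\C^n\to V_1\otimes\dots\otimes V_n$ with the following two properties.

\begin{condition}\label{cond}~
\begin{itemize}
\item[(i)] Whenever $V_k=V_{k+1}$,
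\[
K(\dots,u_{k+1},u_k,\dots)=\mathbf P_{k,k+1}R_{k,k+1}(u_k-u_{k+1})\,K(u).
\]
\item[(ii)] For $k=1,\dots,n$, with $u_k'=u_k+\kappa$,
\[
\boxed{\;K(\dots,u_k',\dots)=Q_k(u)\,K(u)\;}
\]
where
\[
Q_k=R_{k,k-1}(u_k'-u_{k-1})\cdots R_{k1}(u_k'-u_1)\,Z_k\,R_{kn}(u_k-u_n)\cdots R_{k,k+1}(u_k-u_{k+1}).
\]
\end{itemize}
\end{condition}

A \emph{quasi-constant} is a scalar meromorphic function that is $\kappa$-periodic in each $u_k$ and invariant under the transpositions in (i). A family of solutions with values in a subspace $U$ is \emph{complete in $U$} if it has $\dim U$ members whose values at some point form a basis of $U$. Every $U$-valued solution is then a unique combination of these members with quasi-constant coefficients. For $H=0$ the operators in (i) and (ii) commute with $\g$. So complete families in the spaces $V^0_\lambda$ give all solutions after applying lowering operators.

\subsection{The off-shell Bethe ansatz}

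Let $S=\{1,\dots,m\}$, and choose a word $\mathbf i=(i_1,\dots,i_m)$ with $\lambda=\Lambda-\sum_a\alpha_{i_a}$. We write $\Psi(u,v)$ for $\Psi(S)$ and define
\begin{gather*}
g(u,v)=\prod_a\psi_{i_a}(v_a)\prod_{a<b}\tau_{i_ai_b}(v_b-v_a),\\
\psi_i(z)=\prod_{P_i(p)=0}\frac{\Gamma\bigl(1+\frac{z-p}\kappa\bigr)}{\Gamma\bigl(1+\frac{z-p+\eta_{ii}}\kappa\bigr)},\qquad
\tau_{ij}(z)=\frac z\kappa\,\frac{\Gamma\bigl(\frac{z+\eta_{ij}}\kappa\bigr)}{\Gamma\bigl(1+\frac{z-\eta_{ij}}\kappa\bigr)} .
\end{gather*}
Roots are counted with multiplicity. These functions satisfy
\begin{equation}\label{fe}
\psi_i(z-\kappa)=\chi_i(z)\psi_i(z),\qquad
\tau_{ij}(z+\kappa)\Bigl(1-\frac{\eta_{ij}}{z+\kappa}\Bigr)=\Bigl(1+\frac{\eta_{ij}}z\Bigr)\tau_{ij}(z),
\end{equation}
and $\tau_{ij}(-z)$ satisfies the same equation as $\tau_{ij}(z)$.

A base point $\tilde v\in\C^m$ is \emph{admissible} if $\tilde v_a-\tilde v_b\notin\{0,\pm\eta_{i_ai_b}\}+\kappa\Z$ for $a\neq b$. The off-shell Bethe ansatz is the Jackson-type sum
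\begin{equation}\label{K}
\boxed{\;K(u,\tilde v)=\sum_{v\in\tilde v+\kappa\Z^m}g(u,v)\,\Psi(u,v)\;}
\end{equation}

\begin{definition}
The step $\kappa$ is \emph{resonant} if $p-p'+\eta\in\kappa\Z\setminus\{0\}$ for some $k$, some $p,p'\in\sigma(V_k)$ and some $\eta\in\{0\}\cup\{\pm\eta_{ij}\}$.
\end{definition}

The resonant steps form a bounded discrete subset of $\C\setminus\{0\}$.

\begin{theorem}\label{main}
Let $H=0$, $\Re\kappa>0$, and let $\lambda$ be dominant.
\begin{enumerate}
\item For admissible $\tilde v$ the sum (\ref{K}) converges absolutely and locally uniformly off the hyperplanes $u_k\in\tilde v_a-\sigma(V_k)+\kappa\Z$. It is meromorphic in $u$ and satisfies Conditions \ref{cond}.
\item Its values are highest weight vectors of weight $\lambda$.
\item If $\kappa$ is not resonant, the sums (\ref{K}) with admissible $\tilde v$ are complete in $V^0_\lambda$.
\end{enumerate}
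\end{theorem}

\noindent Appendix \ref{aC} contains the proof. Part 3 rests on the twisted problem, which we solve next.

\subsection{Contour integrals and their determinant}

Now let $\kappa\ne0$ and $\lambda$ be arbitrary, and let $\Re\alpha_i(H)>0$ for all $i$. Let $\gamma_a$ be the counterclockwise boundary of the set of points within distance $aL$ of $(-\infty,0]$, with $L$ large. For a word $\mathbf i$ as above and $l\in\Z^m$ put
\begin{equation}\label{I}
I_{\mathbf i,l}(u,H)=\int_{v_a/\kappa\,\in\,\gamma_a}E\,g\,\Psi\,dv,\qquad
E=\exp\sum_a\bigl(\alpha_{i_a}(H)+2\pi\mathrm i\,l_a\bigr)\frac{v_a}\kappa .
\end{equation}
We compare this integral with the finite sum of residues
\begin{gather}
I^0_{\mathbf i,l}(u,H)=\oint_{\sigma(V)^m}E\,G\;x^-_{i_m}(v_m)\cdots x^-_{i_1}(v_1)\,\Omega\,dv,\label{I0}\\
G=g\prod_{a<b}\zeta_{ab}=\prod_a\psi_{i_a}(v_a)\prod_{a<b}\frac{\Gamma\bigl(1+(v_b-v_a+\eta_{i_ai_b})/\kappa\bigr)}{\Gamma\bigl(1+(v_b-v_a-\eta_{i_ai_b})/\kappa\bigr)} .\nonumber
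\end{gather}
In (\ref{I0}) each variable runs over small circles around the points of $\sigma(V)$. The expression is defined when $G$ is regular on $\sigma(V)^m$. For fixed $u$ this excludes only a discrete subset of $\kappa\in\C\setminus\{0\}$.

\begin{theorem}\label{twist}~
\begin{enumerate}
\item The integrals (\ref{I}) converge absolutely, are entire in $u$ and holomorphic in $\kappa\ne0$, and satisfy Conditions \ref{cond}. With $H_t=H+t\rho^\vee$ they also satisfy
\begin{equation}\label{ode}
\kappa\frac{d}{dt}I(H_t)=\Bigl(-\bar T+\sum_{\beta>0}\frac{\hgt\beta}{e^{\beta(H_t)}-1}\,x^-_\beta x^+_\beta\Bigr)I(H_t).
\end{equation}
\item Let $V$ be irreducible and $d=\dim V_\lambda$. For any $d$ pairs $(\mathbf i,l)$, wherever the right side is defined,
\begin{equation}\label{det}
\det(I_1,\dots,I_d)=\det(I^0_1,\dots,I^0_d)\prod_{\beta>0}\bigl(1-e^{-\beta(H)}\bigr)^{\operatorname{tr}_{V_\lambda}(x^-_\beta x^+_\beta)/\kappa}.
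\end{equation}
\item If $\kappa$ is not resonant, the $I_{\mathbf i,l}$ span $V_\lambda$ for generic $u$. Thus they are complete in $V_\lambda$.
\end{enumerate}
\end{theorem}

\noindent This is proved in Appendix \ref{aB}.

\subsection{The off-shell Bethe ansatz for $O(N)$, $N\ge4$}

Take $\g=\mathfrak{so}_N$ with orthonormal standard weights $\epsilon_j$, and let each $V_k$ be the vector representation $\C^N$. For $N\ge5$ this is $L_1$. For $N=4$ it is the product of the fundamental modules of the two copies of $\mathfrak{sl}_2$. The R-matrix is \cite{ZZ,D1}
\[
R(u)=\frac u{u+1}\Bigl(\mathbf 1+\frac{\mathbf P}u-\frac{\mathbf K}{u+N/2-1}\Bigr),
\]
where $\mathbf K$ is the partial transpose of $\mathbf P$. This is $\tilde R(-u)$ in the notation of \cite{BFK}. Given (i), condition (ii) with $H=0$ is equivalent to
\[
K_{\mu_1\mu_2\dots\mu_n}(u_1+\kappa,u_2,\dots,u_n)=K_{\mu_2\dots\mu_n\mu_1}(u_2,\dots,u_n,u_1).
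\]
So for $\kappa=N-2$ our conditions are those of \cite{BFK}, transposed from co-vectors to vectors.

\begin{corollary}\label{cor}
Let $H=0$. The sums (\ref{K}) converge and are complete in $V^0_\lambda$, for every $n$ and every dominant $\lambda$, in the following cases:
\begin{itemize}
\item[(a)] $\g$ is simple with long roots of square $2$, the $V_k$ are fundamental, and $\kappa\ge h^\vee$ is real;
\item[(b)] $\g=\mathfrak{so}_N$ with $N\ge4$, $V_k=\C^N$ and $\kappa=N-2$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we have $|\eta_{ij}|\le1$, so (F3) gives $|p-p'+\eta|<h^\vee/2+1\le h^\vee$. Hence $\kappa$ is not resonant. This includes (b) for $N\geq5$. For $N=4$ we have $\sigma(V_k)=\{0\}$, $|\eta|\le1$ and $\kappa=2$.
\end{proof}

\subsection{The off-shell Bethe ansatz for $O(3)$}

Here $\eta_{11}=\frac12$ and the vector representation has $P(z)=z(z+\frac12)$. The form factor step $\kappa=1$ is resonant, and completeness fails.

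\begin{proposition}\label{O3}
For $N=3$, $\kappa=1$, $\lambda=0$ and $n\ge2$, every sum (\ref{K}) with admissible $\tilde v$ vanishes, although $V^0_0\ne0$.
\end{proposition}

\begin{proof}
We may take $u$ generic. We have $m=n$ and
\[
\chi_1(z)=\prod_k\frac{z-u_k+1}{z-u_k},\qquad g=\prod_{a,k}\frac1{v_a-u_k+1}\prod_{a<b}(v_b-v_a).
\]
Let $\mathcal F$ be the space of rational functions of one variable that are $O(z^{-2})$ at infinity and have at most simple poles, located at the points $u_k$ and $u_k-1$. Apply Lemma \ref{LP}(c) with $p_1=\prod_k(z-u_k)$. By Lemma \ref{LP}(d), the degree of $g\Psi$ in each $v_a$ is at most $-n+(n-1)-1=-2$. Since $g\Psi$ is antisymmetric, it lies in $(\bigwedge^n\mathcal F)\otimes V$.

The residues of a function in $\mathcal F$ add up to zero. So its sum over $z\in\tilde z+\Z$ has the form $\sum_kc_k\cot\pi(\tilde z-u_k)$ with $\sum_kc_k=0$. These functions form a space of dimension $n-1$, whose $n$-th exterior power is zero. Finally, $(\C^3)^{\otimes n}$ contains $\mathfrak{so}_3$-invariants for every $n\ge2$.
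\end{proof}

\section{Highest weight solutions for every step and twist}\label{s4}

The sums are not always complete, but the integrals determine all solutions in every case. Let $\Re\alpha_i(H)\ge0$ for all $i$. Any $H$ can be brought to this form by the Weyl group. Indeed, the R-matrices are $\g$-invariant, and constant factors in the $Z_k$ are absorbed by exponentials of the $u_k$. Put
\[
V^H_\lambda=\{y\in V_\lambda:\ x^+_\beta y=0\text{ for all }\beta>0\text{ with }e^{\beta(H)}=1\}.
\]
These are the highest weight vectors of the centralizer of $e^H$ in $\g$. The centralizer commutes with the operators in Conditions \ref{cond}, so it is enough to find complete families in the spaces $V_\lambda^H$.

\begin{theorem}\label{all}~
\begin{enumerate}
\item For $\Re\kappa>0$ outside a discrete set, the limits
\[
J_{\mathbf i,l}(u;\kappa)=\lim_{t\downarrow0}I_{\mathbf i,l}(u,H+t\rho^\vee)
\]
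exist. They extend to functions that are entire in $u$ and meromorphic in $\kappa\ne0$. These are solutions with values in $V^H_\lambda$.
\item Let $\kappa_0\neq0$ be arbitrary, and expand the functions $J_{\mathbf i,l}(\kappa u/\kappa_0;\kappa)$ in powers of $\kappa-\kappa_0$. Suitable finite combinations of their Laurent coefficients, with quasi-constant coefficients, form a family of solutions for the step $\kappa_0$ that is complete in $V_\lambda^H$.
\end{enumerate}
\end{theorem}

\noindent The proof, in Appendix \ref{aD}, finds these combinations by a finite elimination. In particular it supplies the solutions that the sums miss for $O(3)$.

\section{Conclusion}

The off-shell Bethe ansatz converges and is complete for all semisimple Lie algebras and all finite-dimensional irreducible Yangian modules, at every non-resonant step with $\Re\kappa>0$. For the $O(N)$ form factor equations it is complete exactly when $N\ge4$. For the remaining steps, and for all diagonal twists, complete systems come from the integrals (\ref{I}).

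We have not determined at which resonant steps the sums actually fail. We have also not compared the state (\ref{rec}) term by term with the $\Pi$-matrix state of \cite{BFK}; the proofs do not use such a comparison. By Corollary \ref{cor}, for $N\geq 4$ any meromorphic highest weight solution built from that state is a quasi-constant combination of the sums (\ref{K}).

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{LP}}\label{aA}

\paragraph{(a)} Both sides are rational, so we may take $v_1,\dots,v_m$ generic. Let $e_0$ be the top vector of $L_i(v)$. The weight space lying $\alpha_i$ below it is spanned by a vector $e_1$ with $x_j^+(z)e_1=\delta_{ij}e_0/(z-v)$. By (\ref{Y2}), the eigenvalue of $\xi_j(z)$ on $e_1$ is its eigenvalue on $e_0$ times $(z-v-\eta_{ij})/(z-v+\eta_{ij})$.

Put $U=L_{i_1}(v_1)\otimes_D\dots\otimes_DL_{i_m}(v_m)$. For $S\subset\{1,\dots,m\}$ let $e_S$ have $e_1$ in the places of $S$ and $e_0$ elsewhere. By (F4),
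\[
x_i^+(z)e_S=\sum_{a\in S,\ i_a=i}\frac{c_a}{z-v_a}\prod_{b\in S,\ b<a}\frac{\zeta_{ab}}{\zeta_{ba}}\;e_{S\setminus a},
\]
where $c_a\ne0$ is the product of the eigenvalues of $\xi_{i_a}(v_a)$ on the top vectors of the first $a-1$ factors. Rescale by setting $f_S=e_S\prod_{a\in S}c_a^{-1}\prod_{b<a;\ a,b\in S}\zeta_{ba}$. Then
\[
x_i^+(z)f_S=\sum_{a\in S,\ i_a=i}\frac{\zeta(a,S\setminus a)}{z-v_a}f_{S\setminus a},\qquad Tf_S=(t_0-\mathsf v(S))f_S,
\]
with $t_0$ independent of $S$. Iterating the first formula gives
\begin{equation}\label{cube}
x^+_\beta f_S=\sum_{S=S_1\sqcup S_2}\zeta(S_1,S_2)\,\theta_\beta(S_1)\,f_{S_2}.
\end{equation}
In particular $\theta_\beta$ does not depend on the commutator chosen to define it. By (F4), the vectors $\Omega\otimes f_S$ of $V\otimes_DU$ satisfy (\ref{cube}) with $\chi\theta_\beta$ in place of $\theta_\beta$.

We claim that
\begin{equation}\label{eig}
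\mathcal J(\Omega\otimes f_S)=\sum_{S=S_1\sqcup S_2}\zeta(S_1,S_2)\,\Psi(S_1)\otimes f_{S_2}.
\end{equation}
Let $t_\Omega$ be the eigenvalue of $T$ on $\Omega$. Since $T$ acts on $V\otimes_DU$ as $T\otimes1+1\otimes T$, the left side is an eigenvector of $\Delta T$ with eigenvalue $t_\Omega+t_0-\mathsf v(S)$. So is the right side. Indeed, by (\ref{T}) and (\ref{cube}), the $f_{S_2}$-component of its eigenvalue equation is $\zeta(S_1,S_2)$ times equation (\ref{rec}) for $S_1$.

Let $\mu$ be the weight of $f_S$. The difference of the two sides lies in $V\otimes\bigoplus_{\mu'>\mu}U_{\mu'}$. On this space $\Delta T$ is block triangular with diagonal part $T\otimes1+1\otimes T$. Translating all $v_a$ by $s$ moves its eigenvalues by $s\mu'(\rho^\vee)$, whereas our eigenvalue moves by $s\mu(\rho^\vee)$. For generic $v$ the difference is therefore zero, which proves (\ref{eig}).

Now apply $x^+_\beta$ to (\ref{eig}) and take the $f_\emptyset$-component. Since $\mathcal J$ is an intertwiner, the left side gives $((\chi\theta_\beta)*\Psi)(S)$. Since $x_\beta^+$ is primitive, the right side gives $x^+_\beta\Psi(S)+(\Psi*\theta_\beta)(S)$.

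\paragraph{(b)} Write $\Psi',\Psi''$ for the two states and put $X=(\chi''\Psi')*\Psi''$. By (\ref{rec}) and (\ref{T}), $(\bar T+\mathsf v)X$ is the sum over $\beta>0$ of $\hgt\beta$ times
\[
(x^-_\beta\otimes1)\,(\chi''\Psi')*\bigl[(\chi''\theta_\beta)*\Psi''-x^+_\beta\Psi''\bigr]+(1\otimes x^-_\beta)\,X*\theta_\beta .
\]
By (a) the bracket equals $\Psi''*\theta_\beta$. So $X$ satisfies the recursion for $V'\otimes V''$.

\paragraph{(c)} Let $D(S)$ be the polynomial factor in the statement, and use induction on $|S|$. The function $\theta_\beta(S)\prod_{a<b}(v_a-v_b)$ is a polynomial. Hence the right sides of (\ref{rec}) and of (a) become polynomials when multiplied by $D(S)$.

Suppose $D(S)\Psi(S)$ has a pole along some irreducible hypersurface. Its leading coefficient $y\neq0$ at a generic point of the hypersurface satisfies $(\bar T+\mathsf v(S))y=0$ and $x^+_{i,0}y=0$ for all $i$. By (\ref{T}), all $x^+_{i,r}$ then kill $y$. Since $y$ has weight lower than $\Lambda$, this contradicts (F1). The last assertion follows by applying this to each $V_k$ and using (b).

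\paragraph{(d)} The denominator has the required form by (c). Let $k'(S)$ be the number of blocks of $\pi$ that meet $S$, including $B_0$. We first show by induction on $\hgt\beta$ that
\[
\deg_\pi\theta_\beta(S)\le1-k'(S).
\]
This is clear for simple roots. Otherwise $\theta_\beta(S)$ is a combination of terms
\[
\bigl(\zeta(S_1,S_2)-\zeta(S_2,S_1)\bigr)\,\theta_{\beta'}(S_1)\,\theta_{\beta''}(S_2).
\]
If some block meets both $S_1$ and $S_2$, then $k'(S_1)+k'(S_2)\ge k'(S)+1$ and the first factor has degree at most $0$. If no block does, then $k'(S_1)+k'(S_2)=k'(S)$ and the first factor has degree at most $-1$. The bound follows in both cases.

By induction on $|S|$, the right side of (\ref{rec}) now has degree at most $1-|\pi|$. For $|\pi|\ge1$ the matrix $(\bar T+\mathsf v)^{-1}$ has degree $-1$. For $|\pi|=0$ there is nothing to prove.

\paragraph{(e)} We show that each side of (\ref{res}), regarded as a linear map $f\mapsto A[f]$, satisfies
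\begin{equation}\label{two}
\bar TA[f]=-A[\mathsf vf],\qquad
x^+_{i,0}A[f]=\sum_{a:\ i_a=i}A^{(a)}\Bigl[\oint f\,\chi_i(v_a)\prod_{b<a}\frac{\zeta_{ab}}{\zeta_{ba}}\,dv_a\Bigr].
\end{equation}
Here $A^{(a)}$ is the same map for the word with its $a$-th letter removed. The inner integral is taken over a large circle and is a polynomial in the other variables.

The right side of (\ref{res}) sends $\prod_a v_a^{r_a}$ to $x^-_{i_m,r_m}\cdots x^-_{i_1,r_1}\Omega$. So the first relation follows from (\ref{T}). For the second, use (\ref{Y1}) and move $\xi_i(v_a)$ to the right with (\ref{Y2}). The last term of (\ref{Y2}) integrates to zero.

For the left side we first note that
\[
\oint f\,(\Psi*\theta_\beta)\prod_{a<b}\zeta_{ab}^{-1}\,dv=0 .
\]
Indeed, in the term belonging to $S_1\sqcup S_2$ take $a=\min S_2$. The factors $\zeta_{ba}^{-1}$ with $b<a$ cancel against $\zeta(S_1,S_2)$, so the term is holomorphic in the disc $|v_a|\le aL$. The first relation in (\ref{two}) now follows from (\ref{rec}). The second follows from (a), because $\zeta(a,S\setminus a)$ cancels the factors $\zeta_{ab}^{-1}$ with $b>a$.

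The two sides agree for $m=0$. By induction on $m$ and (\ref{two}), their differences span a $T$-stable space killed by all $x^+_{i,0}$, hence by all $x^+_{i,r}$. This space is zero by (F1). \qed

\section{Proof of Theorem \ref{twist}}\label{aB}

Stirling's formula and the reflection formula give
\begin{equation}\label{st}
|\Gamma(w+c)/\Gamma(w+c')|\le\mathrm{const}\,(1+|w|)^{\Re(c-c')}
\end{equation}
in horizontal strips, at a fixed positive distance from the poles of the numerator. The bound is locally uniform in $c$ and $c'$.

\paragraph{Convergence.} Put $w_a=v_a/\kappa$. Let $r$ exceed all $|\eta_{ij}|$ and the moduli of all roots of the $P_i$. The integrands below are singular only where some $w_a$, or some $w_b-w_a$ with $a<b$, is within $r/|\kappa|$ of a non-positive integer.

On the contour all these quantities have distance at least $L$ from $(-\infty,0]$. For $w_b-w_a$ this holds because $w_a+(-\infty,0]$ lies within distance $aL$ of that half-line, while $w_b$ has distance $bL$ from it. The factor $E$ decays exponentially along the contour, and by (\ref{st}) the other factors grow at most polynomially. So the integral converges, is independent of $L>r/|\kappa|$, and is holomorphic in the parameters. For $L>1+r/|\kappa|$, Cauchy's theorem lets us translate any subset of the $w_a$ by $1$.

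\paragraph{Conditions (i) and (ii).} For an ordering $o$ of the $n$ factors, let $\Psi^o$ be the Bethe state of the reordered tensor product, with the factors returned to their standard places. Let $I^o$ be the corresponding integral. The function $g$ does not depend on $o$. Since intertwiners preserve Bethe states, (F2) gives
\begin{equation}\label{ex}
I^{\dots k'k\dots}=R_{kk'}(u_k-u_{k'})\,I^{\dots kk'\dots}.
\end{equation}
This contains (i).

Let $V'=V_k(u_k)$, and let $V''$ be the product of the other factors in an order $o$. Let $u'$ be $u$ with $u_k$ replaced by $u_k+\kappa$. By Lemma \ref{LP}(b),
\[
\Psi^{ko}=\sum\zeta(S_1,S_2)\chi''(S_1)\,\Psi'(S_1)\otimes\Psi''(S_2),\quad
\Psi^{ok}=\sum\zeta(S_2,S_1)\chi'(S_2)\,\Psi'(S_1)\otimes\Psi''(S_2).
\]
For a fixed term, let $v'$ be $v$ with $\kappa$ added to the variables in $S_1$. Equations (\ref{fe}) give
\[
\bigl[g\,\zeta(S_1,S_2)\chi''(S_1)\bigr](u',v')=\bigl[g\,\zeta(S_2,S_1)\chi'(S_2)\bigr](u,v).
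\]
The vector $\Psi'(S_1)\otimes\Psi''(S_2)$ is the same at $(u',v')$ and at $(u,v)$, and $Z_k$ acts on it by $E(v')/E(v)$. Translating the variables in each term therefore gives
\begin{equation}\label{cyc}
I^{ko}(u')=Z_k\,I^{ok}(u).
\end{equation}
Move $k$ to the last place with (\ref{ex}), apply (\ref{cyc}), and move $k$ from the first place to its own. This gives (ii).

\paragraph{The differential equation.} With $v'$ as above and $u$ fixed, (\ref{fe}) also gives
\begin{equation}\label{sh}
\bigl[g\,\zeta(S_1,S_2)\chi(S_1)\bigr](v')=\bigl[g\,\zeta(S_2,S_1)\bigr](v).
\end{equation}
Write $\mathcal I[F]=\int EgF\,dv$. Since $\theta_\beta$ is translation invariant, (\ref{sh}) implies $\mathcal I[(\chi\theta_\beta)*\Psi]=e^{\beta(H)}\mathcal I[\Psi*\theta_\beta]$. Lemma \ref{LP}(a) then gives
\[
x^+_\beta I=(e^{\beta(H)}-1)\,\mathcal I[\Psi*\theta_\beta].
\]
We have $\kappa\,dI/dt=\mathcal I[\mathsf v\Psi]$, so (\ref{ode}) follows from (\ref{rec}).

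\paragraph{The determinant.} Fix $u$, and enlarge $r$ so that it also bounds $\sigma(V)$. By analytic continuation it suffices to prove (\ref{det}) for large $|\kappa|$. We may then assume
\[
r/|\kappa|<L<1/(8m^2),\qquad\|\bar T/\kappa\|<1/4 .
\]
For $a=1,\dots,m$ in turn, replace $\gamma_a$ by the union of the circle $|w_a|=aL$ and the contour $\gamma_a-1$. No pole is lost. Indeed, the poles inside $\gamma_a$ lie at distance less than $L$ from $\Z_{\le0}$ or from $w_b+\Z_{\le0}$ with $b<a$, and these $w_b$ already lie on their new contours.

This splits the integral into $2^m$ terms. The function $EG$ is holomorphic near the polydisc $|w_a|\le mL$. Identity (\ref{res}) holds on our circles by Cauchy's theorem, and extends to $f=EG$ by Taylor expansion. So the term with $m$ circles equals $I^0$. In every other term $\Re\sum_aw_a\le-7/8$. Hence
\[
I(H_t)=I^0(H_t)+O(e^{-7t/8}),\qquad t\to+\infty .
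\]
By (\ref{two}), $I^0(H_t)=e^{-t\bar T/\kappa}I^0(H)$. It follows that $e^{t\bar T/\kappa}I(H_t)\to I^0(H)$. Liouville's formula for (\ref{ode}) shows that
\[
e^{t\operatorname{tr}\bar T/\kappa}\,\det\bigl(I_1(H_t),\dots,I_d(H_t)\bigr)\prod_{\beta>0}\bigl(1-e^{-\beta(H_t)}\bigr)^{-\operatorname{tr}(x^-_\beta x^+_\beta)/\kappa}
\]
is independent of $t$, the traces being taken on $V_\lambda$. Comparing $t=0$ with $t\to\infty$ gives (\ref{det}).

\paragraph{Completeness.} Let $\kappa$ be non-resonant and $u$ generic. Then $V$ is irreducible. By (\ref{sig}), no number $p-p'+\eta$ with $p,p'\in\sigma(V)$ and $\eta\in\{0\}\cup\{\pm\eta_{ij}\}$ lies in $\kappa\Z\setminus\{0\}$.

Two things follow. First, $G$ is regular and nonzero at every point of $\sigma(V)^m$. Second, the function $e^{2\pi\mathrm iz/\kappa}$ separates the points of $\sigma(V)$. By Hermite interpolation, combinations of the functions $EG$, $l\in\Z^m$, have arbitrary prescribed finite jets on $\sigma(V)^m$. So the span of the $I^0_{\mathbf i,l}$ contains every vector $x^-_{i_m,r_m}\cdots x^-_{i_1,r_1}\Omega$ of weight $\lambda$. By (F1) this span is $V_\lambda$, and (\ref{det}) completes the proof. \qed

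\section{Proof of the main theorem \ref{main}}\label{aC}

\paragraph{1. Convergence and the difference equation.} Let $u$ stay in a compact set avoiding the stated hyperplanes. The lattice then keeps a positive distance from all poles. Since $\eta_{ii}\deg P_i=(\Lambda,\alpha_i)$, the bound (\ref{st}) gives $|g|\le\mathrm{const}\cdot\omega$. By Lemmas \ref{count} and \ref{LP}(d),
\begin{equation}\label{dom}
\|g\Psi\|\le\mathrm{const}\cdot M(x).
\end{equation}
The constant is uniform in $u$ by Lemma \ref{LP}(c). This proves convergence.

The terms of the sum have poles of bounded order on a locally finite family of hyperplanes $u_k=\mathrm{const}$. In a small polydisc, one polynomial in $u$ clears all these poles. The resulting series converges uniformly on a distinguished boundary that avoids the hyperplanes, and hence in the polydisc. So $K$ is meromorphic.

Each separate term of the formula in Lemma \ref{LP}(b) is logarithmic. Its product with $g$ is therefore absolutely summable, and its variables may be translated by $\kappa$. The proof of (\ref{ex}) and (\ref{cyc}) now applies to the sums, with $E=1$.

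\paragraph{2. Highest weight: the unwanted terms.} Put $F_a=g\,\zeta(S\setminus a,a)\Psi(S\setminus a)$, and let $\mathbf e_a$ be the $a$-th unit vector. Lemma \ref{LP}(a) and (\ref{sh}) give
\[
x^+_{i,0}\,g\Psi(v)=\sum_{a:\ i_a=i}\bigl(F_a(v-\kappa \mathbf e_a)-F_a(v)\bigr).
\]
The $F_a$ need not be summable, so we use a cutoff. The function $\zeta(S\setminus a,a)\Psi(S\setminus a)/(v_a-c)$ is logarithmic. Taking $c\notin\tilde v_a+\kappa\Z$, we see that $F_a/\langle x_a\rangle$ is absolutely summable.

Let $\phi$ be smooth, compactly supported and equal to $1$ near $0$. Put $\phi_s(v)=\prod_b\phi(x_b/s)$ for $s\geq1$. Then
\[
\sum_v\phi_s(v)\,x^+_{i,0}\,g\Psi(v)=\sum_{a:\ i_a=i}\ \sum_v\bigl(\phi_s(v+\kappa \mathbf e_a)-\phi_s(v)\bigr)F_a(v).
\]
The bracket is $O(1/\langle x_a\rangle)$ uniformly in $s$, and tends to zero pointwise as $s\to\infty$. Dominated convergence gives $x^+_{i,0}K=0$.

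\paragraph{3. Completeness.} Fix a generic $u$ as in Theorem \ref{twist}, and let $y\in V^0_\lambda$. For the twist $t\rho^\vee$, equation (\ref{ode}) has the form
\begin{equation}\label{fuchs}
\kappa\,\frac{dI}{dt}=\Bigl(\frac Ct+B(t)\Bigr)I,\qquad C=\sum_{\beta>0}x^-_\beta x^+_\beta ,
\end{equation}
with $B=\sum_jB_jt^j$ holomorphic at $t=0$. Since $Cy=0$, it has a solution $y+\sum_{j\ge1}t^jy_j(\log t)$ with polynomials $y_j$. Indeed, with $y_0=y$ the recursion
\[
\kappa y_j'+(\kappa j-C)y_j=\sum_{s<j}B_{j-1-s}\,y_s
\]
is always solvable in polynomials. The degree rises only at the finitely many $j$ for which $\kappa j-C$ is singular. Such formal solutions converge at a Fuchsian singular point \cite[Ch.~4]{CL}. This solution tends to $y$ as $t\downarrow0$. By Theorem \ref{twist} it is a combination of the $I_{\mathbf i,l}(u,t\rho^\vee)$ with coefficients independent of $t$.

It remains to show that each of these integrals has a limit lying in the span of the vectors $K(u,\tilde v)$. For $t>0$ we may replace all contours $\gamma_a$ by $\gamma_a+s$ with $s\ge0$, since no pole is crossed. On these contours (\ref{dom}) holds with a constant independent of $s$. For fixed $s$ the factor $E$ is bounded uniformly in $0\le t\le1$. By dominated convergence, for every $s$,
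\[
\lim_{t\downarrow0}I_{\mathbf i,l}(u,t\rho^\vee)=\int_{w_a\in\gamma_a+s}E_0\,g\Psi\,dv,\qquad E_0=e^{2\pi\mathrm i\sum_a l_aw_a}.
\]
Now let $s\to\infty$. The parts where some $w_a$ lies on the curved end of its contour have $x_a\ge s$. They are bounded by a tail of $\int M$ and tend to zero. What remains is a signed sum of integrals over the $2^m$ products of lines $\Im w_a=\pm aL$. Cut these lines into unit intervals. Since $E_0$ is periodic, each integral becomes
\[
\int_{\Im\tilde w_a=\pm aL,\ 0\le\Re\tilde w_a\le1}E_0(\tilde v)\,K(u,\tilde v)\,d\tilde v,\qquad\tilde w=\tilde v/\kappa .
\]
All these base points are admissible, and their sums are regular at $u$. So the limit lies in the required span, for the word $\mathbf i$.

Finally, reordering the word relabels the variables and multiplies $g$ by factors
\[
\frac{\tau_{ij}(-z)}{\tau_{ij}(z)}=\frac{\sin\bigl(\pi(z+\eta_{ij})/\kappa\bigr)}{\sin\bigl(\pi(z-\eta_{ij})/\kappa\bigr)} .
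\]
These are nonzero constants on each admissible lattice. Hence the span does not depend on the word, and it contains $y$. Choosing $\dim V^0_\lambda$ base points whose sums are independent at $u$ finishes the proof. \qed

\section{Proof of Theorem \ref{all}}\label{aD}

\paragraph{1.} Equation (\ref{ode}) holds for $t>0$ and has the form (\ref{fuchs}), where now
\[
C=\sum_{\beta>0,\ e^{\beta(H)}=1}x^-_\beta x^+_\beta .
\]
For an inner product invariant under the compact real form, $x^-_\beta x^+_\beta$ is a positive multiple of $(x_\beta^+)^\dagger x_\beta^+$. So on $V_\lambda$ the operator $C$ is diagonalizable, has non-negative eigenvalues, and has kernel $V^H_\lambda$. Let $\Pi$ be the spectral projection onto the kernel.

Define $X(t)=\sum_{j\ge0}X_jt^j$ by $X_0=1$ and
\[
(\kappa j-\operatorname{ad}C)X_j=\sum_{s<j}B_{j-1-s}X_s .
\]
Outside a discrete subset of $\kappa\in\C\setminus\{0\}$, the matrix $X(t)\,t^{C/\kappa}$ is a fundamental solution. The $B_j$ are polynomial in $u$. On a compact set of steps, $(\kappa j-\operatorname{ad}C)^{-1}$ is regular and $O(1/j)$ for all but finitely many $j$. After clearing these finitely many denominators, the usual majorant argument shows that the series converges locally uniformly in $(u,\kappa)$, for $t$ in a disc where $B$ is holomorphic. Thus $X(t)$ is entire in $u$ and meromorphic in $\kappa\neq0$, with poles independent of $u$. The same holds for $X(t)^{-1}$, because $\det X(t)=\exp\bigl(\kappa^{-1}\int_0^t\operatorname{tr}B\bigr)$.

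Write $I(H_t)=X(t)\,t^{C/\kappa}c$ and define
\[
J=\Pi c=\Pi\,X(t)^{-1}I(H_t).
\]
This function has the stated analytic properties. For non-exceptional $\kappa$ with $\Re\kappa>0$ we have $t^{C/\kappa}\to\Pi$, so $J$ is the limit of $I(H_t)$. It then satisfies Conditions \ref{cond} for the twist $H$. By analytic continuation it does so for all $\kappa$ at which it is regular.

\paragraph{2.} Let $d=\dim V^H_\lambda$. By Theorem \ref{twist}, the $J_{\mathbf i,l}$ span $V^H_\lambda$ for generic $(u,\kappa)$. Choose $d$ of them whose determinant is not identically zero. Substitute $u\mapsto\kappa u/\kappa_0$, and multiply by powers of $\epsilon=\kappa-\kappa_0$ to remove the poles at $\epsilon=0$.

We obtain power series $K_1,\dots,K_d$ in $\epsilon$ with coefficients meromorphic in $u$. Their determinant has finite order $q\ge0$ in $\epsilon$. They satisfy equations of the form (i) and (ii) with the fixed step $\kappa_0$. The operators in these equations are power series in $\epsilon$, and at $\epsilon=0$ they are those of Conditions \ref{cond} for $\kappa_0$. So the constant terms $K_j^0$ are solutions for $\kappa_0$. If $q=0$, they are complete.

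If $q>0$, choose a shortest relation $\sum_jc_j(u)K^0_j(u)=0$ with meromorphic coefficients, normalized so that some $c_{j_0}=1$. Applying (i) or (ii) gives a relation of the same kind with transposed or shifted coefficients. By minimality it is the same relation. So the $c_j$ are quasi-constants. Replace $K_{j_0}$ by $\epsilon^{-1}\sum_jc_jK_j$. This is again a power series satisfying the same equations, and the order of the determinant drops by one. After $q$ steps the constant terms form a complete family of the stated form. \qed

\end{document}
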